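\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cyl}{\operatorname{cyl}}

\title{Rigidity of quantum poset growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quantum sequential growth of causal sets under the Markov sum rule, general covariance and Bell causality. We prove that invertible transition operators must commute, and take the Rideout--Sorkin form, whenever the products in the Bell causality condition are ordered by time or by precursor. This settles the case left open by Srivastava and Surya. We then prove that if the quantum measure of such a model extends to the $\sigma$-algebra of events, long stretches of the growth are asymptotically semiorders. This carries the no-go theorem of Brightwell and Georgiou from probabilities to complex and operator-valued amplitudes. In these models, interference cannot produce a Lorentzian continuum limit of dimension two or more.
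\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Causal set theory replaces the spacetime manifold by a locally finite poset whose order records causal precedence \cite{BLMS,Surya}. A dynamics for the theory has to explain why the poset we inhabit resembles a Lorentzian manifold. Rideout and Sorkin \cite{RS} proposed to find the dynamics from first principles, by growing the poset one element at a time subject to a Markov sum rule, discrete general covariance and a locality condition called Bell causality. When the growth is stochastic, the generic solutions are the Classical Sequential Growth (CSG) models, see Section~\ref{sec csg}.

The CSG models were meant as a step towards a quantum theory, and by themselves they do not produce spacetime. Brightwell and Georgiou \cite{BG} proved that their continuum limits are essentially semiorders. The hope has been that interference between histories would change this (see for instance \cite[\S2.3.3]{Johnston}). The search for a quantal dynamics also motivates the algebraic study of growth models by Yeats and Zalel \cite{YZ}, who suggest looking beyond positive couplings. Their paper is our starting point.

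In quantum sequential growth, transition probabilities become operators on a Hilbert space, and the probability measure becomes a vector measure \cite{DJS,SZ,SS}. Two questions arise at once. Which models satisfy the Rideout--Sorkin principles? Can any of them grow a spacetime?

The first question depends on how the operators in the Bell causality condition are ordered. Srivastava and Surya \cite{SS} considered three orderings of invertible operators and showed that two of them force commutativity. For the third, which orders operators by the size of the past of the new element, they left open whether a non-commutative model exists. Xu \cite[\S29.11]{Xu} obtained partial results, including commutativity for self-adjoint operators in finite dimension. Towards the second question, Dowker, Johnston and Surya \cite{DJS} and Surya and Zalel \cite{SZ} studied when the vector measure extends to the $\sigma$-algebra in which the covariant observables lie. The latter found large families of complex couplings for which it does. We know of no earlier general result on the continuum limits of these models.

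Here we address both questions (Theorem~\ref{thm main}). We show that every ordering by precursors forces commutativity, in any dimension and with no self-adjointness assumption. The general non-singular model is then given by the Rideout--Sorkin formula with commuting operator couplings. We go on to show that every model of this form whose measure extends grows approximate semiorders. A second, finer obstruction applies on scales only logarithmic in the age of the causal set.

Proto-pasts no longer have probabilities when the couplings are not positive, so the second question needs new tools. We use a linear identity: the amplitude for a new element to have its past inside a given down-set depends only on the size of that down-set. This turns questions about futures into questions about uniformly random words (Lemma~\ref{lem transfer}), which a P\'olya urn answers (Lemma~\ref{lem urn}). It also forces approximate positivity of finite differences of every order (Lemma~\ref{lem differences}). We close by discussing which hypotheses a viable quantum dynamics might give up.

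\section{Background}

\subsection{Posets}

We write $[n]=\{1,\dots,n\}$, which is empty for $n\le0$, and $(a,b]=\{a+1,\dots,b\}$. A poset on $[n]$ or on $\mathbb{Z}_{\ge1}$ is \emph{naturally labelled} if $x\prec y$ implies $x<y$. A \emph{stem} is a down-set, possibly empty. The down-set and up-set generated by $Z$ are written $\dn Z$ and $\up Z$, and both contain $Z$. If $E$ is a stem of $C$, then $C+E$ is obtained by adding one new element above exactly the elements of $E$. We call $E$ the \emph{precursor} of this transition. The one-element poset is $\bullet$.

The \emph{width} of a poset is the size of its largest antichain. A \emph{semiorder} is a poset with no induced $\mathbf2+\mathbf2$ or $\mathbf3+\mathbf1$, where $\mathbf i+\mathbf j$ is the disjoint union of chains of sizes $i$ and $j$. If $c$ is a non-decreasing function with $c(z)<z$, then the rule $x\prec z\iff x\le c(z)$ defines a semiorder.

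\begin{definition}[Window, far, extended]
A \emph{window} of a naturally labelled poset is the poset induced on an interval $(a,a+L]$. A poset with $L$ elements is
\begin{itemize}
\item \emph{$\varepsilon$-far} if it differs on at least $\varepsilon L^2$ pairs from every semiorder on the same set;
\item \emph{$(\delta,\varepsilon)$-extended} if its width is at most $\delta L$ and it has two disjoint subsets, each of size at least $\varepsilon L$, with no relation between them.
\end{itemize}
\end{definition}

\begin{remark}\label{rem sprinkle}
Manifold-like posets have both properties. Let $M$ be a nonempty relatively compact open region in a globally hyperbolic spacetime of dimension at least two, and sample $L$ independent points from its volume measure.

There are four open subsets of $M$ such that any choice of one point from each gives a $\mathbf2+\mathbf2$. For some $c>0$, with probability tending to one, each receives at least $cL$ points. Changing one pair destroys at most $L^2$ of the resulting $c^4L^4$ copies, so the sample is $c^4$-far. Two of the four sets are mutually spacelike. Finally, for each $k$, almost all of $M$ can be filled with disjoint stacks of $k$ small cells of equal volume, each cell wholly to the future of the previous one. The width is therefore $o(L)$, and the sample is $(\delta,c)$-extended for any fixed $\delta>0$.
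\end{remark}

\subsection{Classical Sequential Growth}\label{sec csg}

Given couplings $t_0=1$ and $t_1,t_2,\ldots\ge0$, the CSG probability of the transition $C\to C+E$ is
\begin{equation}\label{eq csg}
\lambda(\varpi,m)\,\lambda(n,0)^{-1},\qquad
\lambda(\varpi,m)=\sum_{i=0}^{\varpi-m}\binom{\varpi-m}{i}t_{m+i},
\end{equation}
where $n=|C|$, $\varpi=|E|$ and $m$ is the number of maximal elements of $E$. These probabilities sum to one over $E$, and the probability of growing a poset does not depend on its labelling. They are also Bell causal: the ratio of the probabilities of two precursors is unchanged when $C$ is replaced by a stem containing both.

\subsection{Quantum measures}

Let $\Omega$ be the set of naturally labelled posets on $\mathbb{Z}_{\ge1}$. For a history in $\Omega$, let $C_n$ be its restriction to $[n]$ and let $E_n=\{x:x\prec n\}$. The cylinder sets $\cyl(C)=\{C_{|C|}=C\}$ generate an algebra $\mathfrak A$ and a $\sigma$-algebra $\mathfrak S$.

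A quantum dynamics is described by a finitely additive map $\mu$ from $\mathfrak A$ to a Hilbert space $\mathcal H$. The quantum measure of an event $\mathcal E$ is $\|\mu(\mathcal E)\|^2$. No non-trivial label-independent event lies in $\mathfrak A$ \cite{SZ}, so one asks that $\mu$ \emph{extends}, meaning that it is the restriction of a countably additive map on $\mathfrak S$. In that case we put
\[
\|\mu\|(\mathcal E)=\sup\{\|\mu(\mathcal F)\|:\mathcal F\in\mathfrak S,\ \mathcal F\subseteq\mathcal E\}.
\]
Smallness of $\mu(\mathcal E)$ could be due to cancellation. Smallness of $\|\mu\|(\mathcal E)$ says that every way for $\mathcal E$ to happen is suppressed.

\begin{prop}[Rybakov, see {\cite[Chapter IX.2]{DU}}]\label{prop rybakov}
Let $\mu:\mathfrak S\to\mathcal H$ be countably additive. There is $\phi\in\mathcal H$ such that the total variation measure $|\nu|$ of $\nu=\langle\phi,\mu(\cdot)\rangle$ has the following property: $\|\mu\|(\mathcal E)\to0$ as $|\nu|(\mathcal E)\to0$.
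\end{prop}

\section{General set up}\label{sec set up}

We work in the framework of \cite{SZ,SS}, with covariance imposed on the operators.

\begin{definition}
A \emph{quantum growth model} consists of a unit vector $\psi\in\mathcal H$ and a bounded operator $A(C,E)$ for each nonempty finite naturally labelled poset $C$ and each stem $E$ of $C$. Put $W(\bullet)=1$ and $W(C+E)=A(C,E)W(C)$. We require:
\begin{itemize}
\item (sum rule) $\sum_EA(C,E)=1$ for every $C$;
\item (covariance) $W(C)$ depends only on the isomorphism class of $C$.
\end{itemize}
The vector measure of the model is given by $\mu(\cyl C)=W(C)\psi$. The model is \emph{non-singular} if every $A(C,E)$ is invertible.
\end{definition}

In a non-singular model $A(C,E)=W(C+E)W(C)^{-1}$. So $A(C,E)$ does not depend on labels, and
\begin{equation}\label{eq diamond}
A(C+E,F)A(C,E)=A(C+F,E)A(C,F).
\end{equation}

Let $B$ be a nonempty proper stem of $C$ and let $E,F$ be distinct stems of $B$. Once denominators are cleared, Bell causality equates two products of two factors. There are four ways to order them:
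\begin{align}
A(C,E)A(B,F)&=A(C,F)A(B,E),\label{eq T1}\\
A(B,F)A(C,E)&=A(B,E)A(C,F),\label{eq T2}\\
A(C,E)A(B,F)&=A(B,E)A(C,F),\label{eq P}
\end{align}
and \eqref{eq P} with $E$ and $F$ exchanged. In the first two, the position of a factor is decided by its stage. In the last two, it is decided by its precursor.

\begin{definition}[Orderings]
A \emph{time ordering} imposes one of \eqref{eq T1} and \eqref{eq T2} on each pair $E,F$. A \emph{precursor ordering} imposes at least one of $E\to F$ and $F\to E$, where $E\to F$ stands for \eqref{eq P}. In both cases the choice may depend in any way on the isomorphism class of $(E\cup F,E,F)$, and the chosen relation is to hold for all $B$ and $C$. A non-singular model is \emph{Bell causal} if it satisfies some time ordering or some precursor ordering.
\end{definition}

The case left open in \cite{SS}, called causal past ordered Bell causality, is the precursor ordering in which the arrow is decided by comparing $|E|$ with $|F|$.

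\begin{definition}
A model has \emph{Rideout--Sorkin form} if there are commuting invertible operators $q_0=1,q_1,q_2,\dots$ such that
\begin{equation}\label{eq linear}
\sum_{E\subseteq B}A(C,E)=q_{|C|}\,q_{|B|}^{-1}\qquad\text{for every $C$ and every stem $B$ of $C$.}
\end{equation}
\end{definition}

By inclusion--exclusion over the maximal elements of $E$, this gives
\[
A(C,E)=q_n\sum_{j=0}^m(-1)^j\binom mj q_{\varpi-j}^{-1}.
\]
This is \eqref{eq csg} with the commuting couplings determined by $\lambda(n,0)=q_n^{-1}$. Conversely, any commuting couplings with $t_0=1$ and all $\lambda(n,0)$ invertible define such a model, and it satisfies all four Bell relations. These models may be singular. They include the CSG models above and the complex models of \cite{DJS,SZ}.

\section{Main result}

\begin{thm}\label{thm main}\
\begin{enumerate}
\item Every non-singular Bell causal quantum growth model has Rideout--Sorkin form. In particular, its transition operators commute.
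\item Suppose that a model has Rideout--Sorkin form and that its vector measure $\mu$ extends. Let $0<\varepsilon<1$.
\begin{enumerate}
\item As $L\to\infty$,
\[
\sup_{a\ge0}\ \|\mu\|\big(\text{the window $(a,a+L]$ is $\varepsilon$-far}\big)\longrightarrow0.
\]
\item There are $\delta,K>0$, depending only on $\varepsilon$, such that $\|\mu\|$ vanishes on the event that infinitely many windows $(a,a+L]$ with $L\ge K\log(a+2)$ are $(\delta,\varepsilon)$-extended.
\end{enumerate}
\end{enumerate}
\end{thm}

By Remark~\ref{rem sprinkle}, part (2a) suppresses the event that a long window is a typical sample of a given spacetime region, even if a small proportion of its relations may be wrong. Part (2a) alone would not exclude a universe with very many causal horizons, since that looks like an antichain at large scales. Part (2b) makes no reference to the density of relations, and applies to such windows too.

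Part (2) will follow from Proposition~\ref{prop rybakov} and the next statement.

\begin{prop}\label{prop scalar}
Let $\mu$ be as in part (2) of Theorem~\ref{thm main}, and let $\nu=\langle\phi,\mu(\cdot)\rangle$ have total variation one. Then (2a) and (2b) hold with $\|\mu\|$ replaced by the probability measure $\PP=|\nu|$.
\end{prop}

Section~\ref{sec commute} contains the algebra behind part (1). Sections~\ref{sec transfer}--\ref{sec extended} contain the lemmas for Proposition~\ref{prop scalar}. The proofs are assembled in Section~\ref{sec proofs}.

\subsection{Commutativity}\label{sec commute}

In this subsection the model is non-singular. Write $G(C)=A(C,\emptyset)$, $T(C)=A(C,C)$ and
\[
\ell(C,E)=A(C,E)G(C)^{-1}=W(C+E)W(C+\emptyset)^{-1}.
\]

\begin{lemma}\label{lem ratio}
Suppose that $\ell(B+F,E)=\ell(B,E)$ for all stems $E,F$ of a poset $B$. Then the operators $A(B,E)$ commute with one another. If the hypothesis holds for every $B$, the model has Rideout--Sorkin form.
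\end{lemma}

\begin{proof}
By covariance,
\[
W(B+E+F)=\ell(B,F)\,W(B+E+\emptyset)=\ell(B,F)\,\ell(B,E)\,W(B+\emptyset+\emptyset).
\]
The left side is symmetric in $E$ and $F$, so the $\ell(B,E)$ commute. Their sum is $G(B)^{-1}$ by the sum rule, and the first claim follows.

If the hypothesis always holds, then $\ell(B,E)=\ell(E)$ depends only on $E$. Any two posets are stems of their disjoint union, so all the $\ell(E)$ commute, and hence so do all transition operators. We finish as in \cite{RS}. Equation \eqref{eq diamond} with $F=\emptyset$ gives $G(C+E)=G(C+\emptyset)$. Thus isolating a maximal element does not change $G$. Repeating this until we reach an antichain shows that $G(C)=q_{|C|}$ depends only on $|C|$. Now $\sum_{E\subseteq B}\ell(E)=q_{|B|}^{-1}$ gives \eqref{eq linear}.
\end{proof}

The next lemma is a slight extension of the time-ordered case treated in \cite{SS}.

\begin{lemma}\label{lem time}
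A model satisfying a time ordering has Rideout--Sorkin form.
\end{lemma}

\begin{proof}
Put $\ell'(C,E)=G(C)^{-1}A(C,E)$, and let $\emptyset\ne E\subseteq B\subsetneq C$. For $F=\emptyset$, relation \eqref{eq T1} reads $\ell'(C,E)=\ell(B,E)$ and relation \eqref{eq T2} reads $\ell(C,E)=\ell'(B,E)$.

In the first case, comparing $B$ and $E$ inside a larger $C$ shows that $\ell(B,E)=\ell(E,E)$ for every $B$. Hence $\ell(C,E)=\ell'(C,E)=\ell(E,E)$ whenever $C\ne E$. In the second case we similarly get $\ell(C,E)=\ell'(C,E)=\ell'(E,E)$.

So $G(C)$ commutes with $A(C,E)$ for all $E\ne C$, and by the sum rule also for $E=C$. Therefore $\ell(E,E)=\ell'(E,E)$, and Lemma~\ref{lem ratio} applies.
\end{proof}

\begin{lemma}\label{lem precursor}
A model satisfying a precursor ordering has Rideout--Sorkin form.
\end{lemma}

\begin{proof}
The Bell relation for the pair $E,\emptyset$ with $B=E$ gives
\begin{equation}\label{eq A}
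A(C,E)=T(E)G(C)G(E)^{-1}\quad\text{or}\quad A(C,E)=G(E)^{-1}G(C)T(E),
\end{equation}
according as $E\to\emptyset$ or $\emptyset\to E$. In particular, all one-element precursors in $C$ have the same operator $A(C,\bullet)$.

Name the two stems $\emptyset,\bullet$ as $I,J$ in such a way that $I\to J$. Put $r=A(\bullet,I)$ and $s=A(\bullet,J)=1-r$. Relation \eqref{eq P} with $B=\bullet$ allows us to write
\[
A(C,I)=rX(C),\qquad A(C,J)=X(C)s.
\]
For general $B$ it then says that $X(C)$ commutes with $X(B)$ whenever $B$ is a nonempty stem of $C$. Induction using \eqref{eq A} and the sum rule gives the following fact.
\begin{itemize}
\item[$(*)$] An operator commuting with $r$ and with $X(D)$ for all nonempty stems $D$ of $B$ commutes with every $A(D,E)$ for these $D$.
\end{itemize}

\emph{Step 1: posets with at least two minimal elements.}
Let $B$ be such a poset and a stem of $C$, and put $Y=X(C)X(B)^{-1}$. The Bell relation for two one-element stems says that $A(C,\bullet)$ and $A(B,\bullet)$ commute. This reduces to $Yr=rY$.\footnote{When the arrows are decided by cardinality, the relations for the pairs $B,\bullet$ and $B,\emptyset$ also give $Yr=rY$. In that case the proof needs no relation between precursors of equal size.} So $(*)$ applies to $Y$. Since $G(C)=YG(B)$, equation \eqref{eq A} gives $A(C,E)=YA(B,E)$ for all stems $E$ of $B$, and hence $\ell(C,E)=\ell(B,E)$. By Lemma~\ref{lem ratio}, the operators $A(B,E)$ commute with one another.

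\emph{Step 2: the two-element antichain.}
Let $\mathbf2$ be the two-element chain, and put $X=X(\bullet+\emptyset)$ and $X'=X(\mathbf2)$. We show that $X$ commutes with $r$.

Equation \eqref{eq diamond} at $C=\bullet$ gives $X(\bullet+I)=rX(\bullet+J)r^{-1}$, so $X'=r^{\pm1}Xr^{\mp1}$. The poset $D=\mathbf2+\emptyset$ has both two-element posets as stems. By Step 1, $X(D)=YX$, where $Y$ commutes with $r$ and $X$ and hence with $X'$. As $X(D)$ commutes with $X'$, so does $X$. It follows that $X$ commutes with $X_-=r^{-1}Xr$.

Put $u=X_-^{-1}X$, so that $ru=X^{-1}rX$. By Step 1, $rX$ commutes with $Xs$, that is, $X^2s=X_-sX$. Multiplying on the left by $X^{-1}X_-^{-1}$ gives $us=X^{-1}sX=1-ru$. Thus $ur-ru=u-1$, and consequently
\[
u^3r-ru^3=3u^2(u-1).
\]
If $u^3$ commutes with $r$, then $u=1$ and we are done. The operator $v=XX'^{-1}$ equals $u$ or $ru^{-1}r^{-1}$, and it commutes with $X'$. So it is enough to show that $v^3$ commutes with one of $\alpha=rX'$ and $\beta=X's$.

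The operators $\alpha$ and $\beta$ commute, being simultaneous conjugates of $rX$ and $Xs$. They therefore commute with $\tau=T(\mathbf2)=1-\alpha-\beta$. We have $A(D,I)=Y\alpha v$ and $A(D,J)=Yv\beta$. Write $A(D,\mathbf2)=Y\omega$, and note that $Y$ commutes with $\omega$ by \eqref{eq A}. Step 1 applied to $D$ shows that $\alpha v$, $v\beta$ and $\omega$ commute with one another. The Bell relations with $B=\mathbf2$ and $C=D$ are
\begin{align*}
\mathbf2\to I&:\ \omega=\tau\alpha v\alpha^{-1},& I\to\mathbf2&:\ \omega=v\tau,\\
\mathbf2\to J&:\ \omega=\tau v,& J\to\mathbf2&:\ \omega=\beta^{-1}v\beta\tau.
\end{align*}
At least one relation in each row holds, which leaves four cases.
\begin{itemize}
\item If $\mathbf2\to I$ and $\mathbf2\to J$, then $v$ commutes with $\alpha$.
\item If $I\to\mathbf2$ and $J\to\mathbf2$, then $v$ commutes with $\beta$.
\item If $I\to\mathbf2\to J$, then $\tau$ commutes with $v$. So $v=\omega\tau^{-1}$ commutes with $\alpha v$, and hence with $\alpha$.
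\item If $J\to\mathbf2\to I$, then $\pi=\alpha\beta\tau$ commutes with $v$. So $\omega'=\omega\pi^{-1}=\beta^{-1}v\alpha^{-1}$ commutes with $\alpha v$, and
\[
\alpha v^3\alpha^{-1}=(\alpha v)(v\beta)\omega'=(v\beta)\omega'(\alpha v)=v^3.
\]
\end{itemize}

\emph{Step 3: all posets.}
By Steps 1 and 2, $r$ commutes with $X(C)$ whenever $C$ has at least two minimal elements. Suppose that $r$ commutes with $X(B)$ for all $|B|\le n$, as it does for $n=1$. For $|B|=n$, equation \eqref{eq diamond} gives
\[
G(B+E)=A(B+\emptyset,E)\,G(B)\,A(B,E)^{-1}.
\]
The poset $B+\emptyset$ has at least two minimal elements, so $(*)$ and \eqref{eq A} show that $r$ commutes with the right side. By induction, $r$ commutes with every $X(C)$.

Now $(*)$ applies to the operator $G(C)$ with $B=C$, for every $C$. Equation \eqref{eq A} then gives $\ell(C,E)=T(E)G(E)^{-1}$ for $E\ne\emptyset$, and Lemma~\ref{lem ratio} completes the proof.
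\end{proof}

\subsection{From amplitudes to probabilities}\label{sec transfer}

From now on we are in the setting of Proposition~\ref{prop scalar}. The measure $\PP$ is not assumed to come from a CSG model, so we first work out what it retains of \eqref{eq linear}. Write $d\nu=h\,d\PP$ with $|h|=1$, and put $h_n=\EE(h\mid C_n)$. By martingale convergence $h_n\to h$ almost surely, so
\[
\eta_n:=\EE|h-h_n|\to0,\qquad
e_n:=\EE\big(|h-h_n|\bigm|C_n\big)\le(1-|h_n|^2)^{1/2}\to0\quad\text{a.s.}
\]
Let $F_n(j)=\PP(E_{n+1}\subseteq[j]\mid C_n)$. This is non-decreasing in $j$.

\begin{lemma}\label{lem one step}
Given $C_n$, there are a signed measure $w_n$ on the stems of $C_n$ and a real function $\Phi_n$ such that $w_n\{E:E\subseteq B\}=\Phi_n(|B|)$ for every stem $B$, and
\[
\sum_E\big|w_n(E)-\PP(E_{n+1}=E\mid C_n)\big|\le e_n.
\]
In particular $|\Phi_n-F_n|\le e_n$, and
\begin{equation}\label{eq one step}
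\PP(E_{n+1}\subseteq B\mid C_n)\le F_n(|B|)+2e_n.
\end{equation}
\end{lemma}

\begin{proof}
Take $w_n(E)=\operatorname{Re}\big(\bar h_n\,\nu(\cyl(C_n+E))\big)/\PP(\cyl C_n)$. The first property follows from \eqref{eq linear}. The sum is at most $\EE(|\bar h_nh-1|\mid C_n)=e_n$.
\end{proof}

The errors $e_n$ need not be summable, so we also need a way of treating many steps at once. Fix $a\ge1$ and $b=a+L$.

\begin{definition}[Inspection]
An \emph{inspection} of the window $(a,b]$ is a rule which, for $j=a+1,\dots,b$ in turn, selects a nested family of stems of $C_{j-1}$ and records which of them contain $E_j$. The stems may depend on $C_{j-1}$, but their number and sizes must be determined by $j$ and the earlier record. The \emph{straightened} inspection follows the same rule for the sizes, but uses $[i]$ whenever a stem of size $i$ is called for.
\end{definition}

Put $\kappa_j=\max(E_j\cup\{0\})$. The straightened record is a function of the word $\kappa=(\kappa_j)_{a<j\le b}$. Call a word \emph{admissible} if $0\le\kappa_j<j$ for all $j$. We let $\QQ$ range over the uniform distributions on the admissible words with a given multiset of letters.

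\begin{lemma}\label{lem transfer}
For any inspection and any set $\mathcal R$ of records,
\[
\PP(\text{record}\in\mathcal R)\le\max_\QQ\QQ(\text{straightened record}\in\mathcal R)+2\eta_a.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ and $\mathcal E'$ be the events that the record and the straightened record, respectively, lie in $\mathcal R$. Fix $C_a=C$ and a record.

At step $j$ the record requires $E_j$ to lie in one stem, of size $i$ say, and possibly not to lie in a smaller stem of size $i'$. (The first stem is $C_{j-1}$ if none of those selected contains $E_j$.) By \eqref{eq linear}, the operators of the allowed transitions sum to $q_{j-1}(q_i^{-1}-q_{i'}^{-1})$, with the last term omitted if there is no smaller stem. This depends only on the record. Summing over $E_b$, then over $E_{b-1}$, and so on, we get the same product for both inspections. Hence $\nu(\mathcal E\cap\cyl C)=\nu(\mathcal E'\cap\cyl C)$.

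By the same calculation, the measure of a given word within $\cyl C$ is
\[
\Big\langle\phi,\ \prod_{j=a+1}^bq_{j-1}\big(q_{\kappa_j}^{-1}-q_{\kappa_j-1}^{-1}\big)\,W(C)\psi\Big\rangle,
\]
where $q_{-1}^{-1}$ means $0$. The $q_i$ commute, so this depends only on the multiset of letters. Splitting $\cyl C$ according to that multiset gives
\[
|\nu(\mathcal E'\cap\cyl C)|\le\PP(\cyl C)\max_\QQ\QQ(\mathcal E').
\]
Finally, $|1-\bar h_ah|=|h-h_a|$ and $|h_a|\le1$, so
\[
\PP(\mathcal E)\le\Big|\int_{\mathcal E}\bar h_a\,d\nu\Big|+\eta_a\le\sum_C|\nu(\mathcal E\cap\cyl C)|+\eta_a.\qedhere
\]
\end{proof}

\subsection{Futures and the P\'olya urn}

For $x\le n$ let $U_n(x)=|\up x\cap[n]|$. Given $t\ge1$, let $x_t$ be the $t$th element born after $x$ which is not above $x$. Put $U_n^+=|\up\{x,x_t\}\cap[n]|$, with $U_n^+=U_n(x)$ if there is no such element in $[n]$.

\begin{lemma}\label{lem urn}
For all $\gamma,\xi\in(0,1)$ there is $\delta>0$ such that the following hold for all large $L$, uniformly in $1\le a<x\le n<b$ and in $t$:
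\begin{align}
\PP\big(U_n(x)\ge\gamma L,\ E_{n+1}\subseteq[x-1]\big)&\le\xi+2\eta_a,\label{eq urn1}\\
\PP\big(U_n^+\ge\gamma L,\ U_n(x)\le\delta L\big)&\le\xi+2\eta_a.\label{eq urn2}
\end{align}
\end{lemma}

\begin{proof}
An element $j>x$ fails to be above $x$ exactly when $E_j$ lies in the stem $[j-1]\setminus\up x$. The analogous stem for $\{x,x_t\}$ is contained in this one. Both events are therefore read off from inspections, and by Lemma~\ref{lem transfer} it suffices to bound their straightened versions by $\xi$ under an arbitrary $\QQ$. For the rest of the proof, expectations refer to $\QQ$.

After straightening, $U_j(x)$ becomes $U_j=j-V_j$, where
\[
V_x=x-1,\qquad V_j=V_{j-1}+\mathbf1\{\kappa_j\le V_{j-1}\}.
\]
Likewise $U_j^+=j-V_j^+$, where $V^+$ follows the same rule but skips its $t$th opportunity to increase.

\emph{The urn.}
For $a<i\le b$, consider the increasing list
\[
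H_i=\{j\in(i,b]:\kappa_j<i\}\cup\{b+1\}.
\]
Its length $g_i$ is determined by the multiset of letters, since every position $j\le i$ carries a letter smaller than $i$. For $i<b$ put
\[
H_i'=H_i\cup\{j:\kappa_j=i\}=\{i+1\}\cup H_{i+1}.
\]
Let $\pi_i$ be the set of ranks in $H_i'$ of the positions carrying the letter $i$. As in the usual count of rook placements on a Ferrers board, we can place the letters in decreasing order, and any set of the right size which avoids the last rank is allowed as $\pi_i$. So the $\pi_i$ are independent and uniform, and $H_i$ is a function of $\pi_i,\dots,\pi_{b-1}$.

For $x\le i\le b$ let $\tau_i$ be the time at which $V$ reaches $i$, or $b+1$ if it never does. Then $\tau_x=\min H_x$, and $\tau_{i+1}$ is the successor of $\tau_i$ in $H_i'$, where $b+1$ is its own successor. Let $R_i$ be the rank of $\tau_i$ in $H_i$.

We can generate $\pi_i$ by inserting the new entries one at a time, each just before a uniformly chosen entry of the current list. An insertion takes the pair (rank, length) from $(R,g)$ to $(R+1,g+1)$ with probability $R/g$, and otherwise to $(R,g+1)$. This is a P\'olya urn. Passing to the successor and deleting the first entry $i+1$ then takes $(R,g)$ to $(\min(R,g-1),g-1)=(R_{i+1},g_{i+1})$. In particular, $R_i$ is measurable with respect to $\mathcal G_i=\sigma(\pi_x,\dots,\pi_{i-1})$, which is independent of $H_i$.

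Put
\[
\rho_i=\frac{R_i}{g_i},\qquad\Lambda_i=\sum_{k=R_i}^{g_i-1}\frac1k,
\qquad\text{so that}\quad\log\frac1{\rho_i}\le\Lambda_i\le1+\log\frac1{\rho_i}.
\]
An insertion preserves the conditional mean of both quantities. Taking the deletion into account,
\begin{equation}\label{eq drift}
\EE(\rho_{i+1}\mid\mathcal G_i)\le\rho_i\Big(1+\frac1{g_{i+1}}\Big),\qquad
\EE(\Lambda_{i+1}\mid\mathcal G_i)=\Lambda_i-\frac{\mathbf1\{\tau_i\le b\}}{g_{i+1}}.
\end{equation}

Next, the $R$th entry of $H_i$ has mean at most $i+R(b+1-i)/g_i$. This is clear for $i=b$. If it holds for $i+1$, then the $R'$th entry of $H_i'$ has mean at most
\[
i+1+\frac{(R'-1)(b-i)}{g_{i+1}}\le i+\frac{R'(b+1-i)}{g_{i+1}+1},
\]
as one checks at the endpoints $R'=1$ and $R'=g_{i+1}+1$. The rank $R'$ in $H_i'$ of the $R$th entry of $H_i$ is independent of $H_i'$ and has mean $R(g_{i+1}+1)/g_i$. This completes the induction.

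Set $d=\lfloor\gamma L/3\rfloor$. Markov's inequality now gives
\begin{equation}\label{eq position}
\QQ(\tau_i>i+d\mid\mathcal G_i)\le\rho_iL/d.
\end{equation}
From here on fix $i=n-2d$. Both events are empty unless $i\ge x$. Note that $U_n\ge\gamma L$ implies $\tau_i>n$.

\emph{Proof of \eqref{eq urn1}.}
Let $\beta>0$. If $g_k>\beta L$ for all $x\le k\le i$, then $\EE\rho_i\le e^{1/\beta}/(\beta L)$ by \eqref{eq drift}. By \eqref{eq position}, the event has probability at most $e^{1/\beta}/(\beta d)$.

Otherwise $g_k\le\beta L$ for some such $k$. The event implies $n+1\in H_k$. The probability $\QQ(j\in H_k)$ is non-increasing for $k<j\le b$, because exchanging the letters at $j$ and $j+1$ preserves admissibility when $\kappa_{j+1}<k$. So the event has probability at most $g_k/(n+1-k)\le\beta L/d$. Choose $\beta$ small and then $L$ large.

\emph{Proof of \eqref{eq urn2}.}
Assume $\delta L\le d$, and define $\tau^+,R^+,\rho^+,\Lambda^+$ from $V^+$. Put $i_0=x+t-1$. At levels below $i_0$ we have $\tau^+=\tau$. The event requires $\tau_i\le n<\tau_i^+$, so we may assume $i_0\le i$. The time $\tau_{i_0}^+$ is the successor of $\tau_{i_0}$ in $H_{i_0}$, and hence $0\le\Lambda_{i_0}-\Lambda_{i_0}^+\le1$. From level $i_0$ on we have $R^+\ge R$, and $R^+$ evolves by the same urn, so it too satisfies \eqref{eq drift} and \eqref{eq position}.

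Fix $\beta\in(0,1)$, and let $\sigma$ be the first level $k\ge i_0$ with $\rho_k^+\ge\beta$. By \eqref{eq position},
\[
\QQ(U_n^+\ge\gamma L,\ \sigma>i)\le\beta L/d.
\]
Before level $\sigma$ both $\tau$ and $\tau^+$ are at most $b$. So $\Lambda-\Lambda^+$, stopped at $\sigma$, is a non-negative martingale. It follows that
\[
\EE(\Lambda_\sigma;\ \sigma\le i)\le\Gamma:=2+\log(1/\beta).
\]
Continuing from level $\sigma$ with \eqref{eq drift}, we obtain
\begin{equation}\label{eq budget}
\EE(\Lambda_k;\ \sigma\le i)\le\Gamma\quad(k\ge i),\qquad
\sum_{k=i}^{b-1}\frac{\QQ(\sigma\le i,\ \tau_k\le b)}{g_{k+1}}\le\Gamma.
\end{equation}

Let $\mathcal Z=\{\sigma\le i,\ U_n\le\delta L\}$. On $\mathcal Z$, for all $i\le k\le i+d$, we have $\tau_k\le n$ and $R_k\le\tau_k-k=U_{\tau_k}\le\delta L$. If $g_k\le\sqrt\delta L$ for all these $k$, the second inequality in \eqref{eq budget} gives $\QQ(\mathcal Z)\le\Gamma\sqrt\delta L/d$. Otherwise there is a fixed $k$ with $\rho_k\le\sqrt\delta$ on $\mathcal Z$, and the first inequality gives $\QQ(\mathcal Z)\le2\Gamma/\log(1/\delta)$. Choose $\beta$ small and then $\delta$ small.
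\end{proof}

\subsection{Long windows are nearly semiorders}

Fix $\gamma\in(0,1)$, and again put $d=\lfloor\gamma L/3\rfloor$. Call a pair $x<z$ in the window \emph{$\gamma$-missed} if $x\not\prec z$ although $U_{z-1}(x)\ge\gamma L$. Put
\[
S_n=\sum_{a<x\le n}F_n(x-1)\,U_n(x).
\]

When $F_n(n-\lceil\gamma L\rceil)$ is small, \eqref{eq one step} shows that $n+1$ misses few elements. The next lemma, which is deterministic, deals with the opposite case. Its proof is a discrete version of Bernstein's argument that absolutely monotone functions are analytic \cite[Chapter IV]{Widder}.

\begin{lemma}\label{lem differences}
For every $c\in(0,1)$ there is $\xi>0$ such that the following holds for all large $L$. Suppose that $a+\gamma L\le n<b$ and
\[
e_n\le\xi,\qquad S_n\le\xi L^2,\qquad F_n(n-\lceil\gamma L\rceil)>c.
\]
Then at most $2cL^2$ of the $\gamma$-missed pairs $(x,z)$ have $z\in J:=(n-d,n]$.
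\end{lemma}

\begin{proof}
Choose $k$ with $(1-2\gamma/3)^{k-1}\le c/3$, and set
\[
\zeta=c^k/4,\qquad K_0=(2/\zeta)^k,\qquad\theta=c/(3K_0).
\]
In this proof $o(\cdot)$ refers to the limit $\xi\to0$, $L\to\infty$. Let $j_1=n-\lceil\gamma L\rceil$ and $j_2=n-d$. Let $j_*$ be the largest $j\in(a,n]$ with $F_n(j)\le\theta$, or $j_*=a$ if there is none. Then
\begin{equation}\label{eq sparse}
\sum_{j_*<x\le n}U_n(x)\le L+S_n/\theta=o(L^2).
\end{equation}
So only $o(L)$ elements $x>j_*$ have $U_n(x)\ge\gamma L$. Suppose that the conclusion fails. Then there are at least $cL^2$ unrelated pairs in $(a,j_*]\times J$. In particular $j_*>a$, so $F_n(j_*)\le\theta$ and $j_*<j_1$.

\emph{Many antichains have small pasts.}
For $\mathbf z\in J^k$ let $N(\mathbf z)$ count the $x\in(a,j_*]$ lying below no entry of $\mathbf z$. By convexity, $\sum_{\mathbf z}N(\mathbf z)\ge L(cL)^k$. Since $N\le L$ and $|J|\le L$, at least $2\zeta L^k$ tuples have $N(\mathbf z)\ge2\zeta L$.

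By \eqref{eq sparse}, all but $o(L^k)$ tuples have distinct, pairwise unrelated entries and satisfy $|\dn\mathbf z\cap(j_*,n]|\le\zeta L$. Thus at least $\zeta L^k$ tuples are antichains with
\[
|\dn\mathbf z|\le j_0:=j_*-\lceil\zeta L\rceil.
\]
Note that $j_0\ge a$, since $j_*-a\ge2\zeta L$. Keeping the first $l$ entries, for $1\le l\le k$, we get at least $\zeta L^l/k!$ antichains $Z\subseteq J$ of size $l$ with $|\dn Z|\le j_0$.

\emph{Finite differences are nearly non-negative.}
Fix $l$ and $j_0\le j\le j_2$. For each such $Z$ choose $i\le j$ so that the stem $B_Z=\dn Z\cup[i]$ has exactly $j$ elements. The elements of $Z$ are maximal in $B_Z$. By Lemma~\ref{lem one step} and inclusion--exclusion,
\[
w_n\{E:Z\subseteq E\subseteq B_Z\}=\nabla^l\Phi_n(j),\qquad\text{where }\nabla f(j)=f(j)-f(j-1).
\]
For different $Z$ these sets of stems are disjoint, since $Z$ is the set of maximal elements of $E\cap J$. Their union has $w_n$-measure at least $-e_n$. Hence
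\begin{equation}\label{eq positive}
\nabla^l\Phi_n(j)\ge-\frac{k!\,\xi}{\zeta L^l}\qquad(0\le l\le k,\ j_0\le j\le j_2),
\end{equation}
where the case $l=0$ comes directly from Lemma~\ref{lem one step}.

\emph{The contradiction.}
Newton's formula reads
\[
\Phi_n(j_0+r)=\sum_{l<k}\binom rl\nabla^l\Phi_n(j_0+l)+\sum_{s=1}^{r-k+1}\binom{r-s}{k-1}\nabla^k\Phi_n(j_0+s+k-1).
\]
Let $\Psi(r)$ be the right side with each difference replaced by its positive part. By \eqref{eq positive}, $\Psi(r)=F_n(j_0+r)+o(1)$ for $0\le r\le j_2-j_0$.

Put $r_*=j_*-j_0$, $r_1=j_1-j_0$ and $r_2=j_2-j_0$. Then $\zeta L\le r_*<r_1<r_2\le L$ and $r_1/r_2\le1-2\gamma/3$. For large $L$, the coefficients in $\Psi(r_1)$ therefore satisfy
\[
\binom{r_1}l\le K_0\binom{r_*}l,\qquad
\binom{r_1-s}{k-1}\le\Big(\frac{r_1}{r_2}\Big)^{k-1}\binom{r_2-s}{k-1}.
\]
So $\Psi(r_1)\le K_0\Psi(r_*)+(c/3)\Psi(r_2)$. This gives
\[
c<F_n(j_1)\le K_0\theta+c/3+o(1)=2c/3+o(1),
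\]
which is impossible for small $\xi$ and large $L$.
\end{proof}

In the next two lemmas, $o(\cdot)$ refers to any sequence of windows with $a\to\infty$ and $L\to\infty$.

\begin{lemma}\label{lem missed}
For each $\gamma\in(0,1)$, the expected number of $\gamma$-missed pairs is $o(L^2)$.
\end{lemma}

\begin{proof}
Fix $c$ and take $\xi$ from Lemma~\ref{lem differences}. A missed pair $(x,n+1)$ has $n\ge a+\gamma L$. We sort these $n$ into three kinds.

First consider those with $e_n>\xi$ or $S_n>\xi L^2$. We have $\EE e_n=\eta_n=o(1)$. Also
\[
\EE S_n=\sum_{a<x\le n}\EE\big(U_n(x);\ E_{n+1}\subseteq[x-1]\big)=o(L^2)
\]
uniformly in $n$, because \eqref{eq urn1} holds with arbitrarily small parameters. So the expected number of such $n$ is $o(L)$, and they contribute $o(L^2)$.

Next consider those with $F_n(n-\lceil\gamma L\rceil)\le c$. Apply \eqref{eq one step} to the stem $[n]\setminus\up x$. Given $C_n$, each pair $(x,n+1)$ is missed with probability at most $c+2e_n$. These $n$ contribute at most $(c+o(1))L^2$.

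The remaining $n$ satisfy the hypotheses of Lemma~\ref{lem differences}. Cut the window into at most $4/\gamma$ blocks of length at most $d$, and apply that lemma to the last such $n$ in each block. Every other such $n'$ in the block has $n'+1\in(n-d,n]$. So the contribution is at most $(4/\gamma)(2cL^2+L)$. As $c$ was arbitrary, the result follows.
\end{proof}

Call a triple $x<y<z$ in the window with $x\not\prec z$ a \emph{row defect} if $x\prec y$, and a \emph{column defect} if $y\prec z$.

\begin{lemma}\label{lem defects}
The expected number of defects of either kind is $o(L^3)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$. A pair $(x,z)$ which is not $\gamma$-missed lies in at most $\gamma L$ row defects. By Lemma~\ref{lem missed}, the expected number of row defects is at most $(\gamma+o(1))L^3$.

For column defects, take $\delta$ from Lemma~\ref{lem urn} with $\xi=\gamma$. For each $y$, at most $\gamma L$ elements $z\succ y$ have $U_{z-1}(y)<\gamma L$. This accounts for at most $\gamma L^3$ defects. Defects with $U_{z-1}(x)\ge\delta L$ have $(x,z)$ $\delta$-missed, so their expected number is $o(L^3)$.

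In any column defect $x\not\prec y$ by transitivity, so $y=x_t$ for some $t\le L$. For each remaining defect, the event in \eqref{eq urn2} therefore occurs with $n=z-1$. Summing over $x$, $t$ and $z$ bounds their expected number by $(\gamma+o(1))L^3$. As $\gamma$ was arbitrary, the result follows.
\end{proof}

\subsection{Extended windows}\label{sec extended}

\begin{lemma}\label{lem extended}
For every $\varepsilon\in(0,1)$ there are $\beta,\delta,c>0$ such that, for all $a\ge0$ and all large $L$, with $r=\lfloor\varepsilon L/2\rfloor$,
\[
\PP\big((a,a+L]\text{ is $(\delta,\varepsilon)$-extended, and }e_n\le\beta\text{ for all }n\ge a+r\big)\le e^{-cL}.
\]
\end{lemma}

\begin{proof}
Call $j$ \emph{stale} if $E_j\subseteq[j-1-r]$, and \emph{heavy} if its conditional probability of being stale, given $C_{j-1}$, exceeds $\beta$. Take $\delta=\beta\varepsilon^2/40$.

The stale elements among any $r$ consecutive labels form an antichain. So a window of width at most $\delta L$ has at most $\delta L\lceil L/r\rceil<\beta r/4$ stale elements. Compare the first $\lceil r/2\rceil$ heavy steps with independent trials of success probability $\beta$. By Chernoff's bound, the probability of having at least $r/2$ heavy elements but fewer than $\beta r/4$ stale ones is at most $e^{-\beta r/16}$.

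Now suppose that the window is extended and has fewer than $r/2$ heavy elements. Of the two unrelated sets, take the one whose $r$th element is born first, and let $X$ consist of its first $r$ elements. The other set has at least $r$ elements born after all of $X$. Among them is a set $Y$ of $\lceil r/2\rceil$ elements which are not heavy.

Fix $X$ and $Y$. For each $y\in Y$, the set $E_y$ must lie in the stem $[y-1]\setminus\up X$, which has at most $y-1-r$ elements. If $y$ is not heavy and $e_{y-1}\le\beta$, then by \eqref{eq one step} this has conditional probability at most $3\beta$ given $C_{y-1}$. There are at most $4^L$ choices of $(X,Y)$, so this case has probability at most $4^L(3\beta)^{r/2}$. That is less than $e^{-L}$ when $\beta$ is small enough.
\end{proof}

\subsection{Proofs of the main proposition and theorem}\label{sec proofs}

\begin{proof}[Proof of Proposition~\ref{prop scalar}]
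For (2a), take any sequence of windows with $L\to\infty$. Discarding the first $\lceil\sqrt L\rceil$ elements affects $o(L^2)$ pairs. A semiorder on the rest extends to the whole window by placing the discarded elements in a chain at the bottom. So we may assume that $a\to\infty$.

Let $M$ be the zero-one matrix with $M_{xz}=1$ when $x\prec z$. Let $\mathsf R$ move the ones in each row to the right, and let $\mathsf C$ move the ones in each column to the top. Write $|\cdot|$ for the entrywise $\ell^1$ norm.

A zero-one sequence which differs from its sorted version in $2m$ places has at least $m^2$ inversions. The inversions of the rows and columns of $M$ are the row and column defects. By Lemma~\ref{lem defects} and the Cauchy--Schwarz inequality, $\EE|M-\mathsf RM|$ and $\EE|M-\mathsf CM|$ are both $o(L^2)$. Sorting does not increase distances, so
\[
\EE|M-\mathsf{CR}M|\le\EE|M-\mathsf CM|+\EE|M-\mathsf RM|=o(L^2).
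\]
The matrix $\mathsf RM$ is strictly upper triangular and has non-decreasing column sums. So $\mathsf{CR}M$ is the matrix of a relation $x\le c(z)$ with $c$ non-decreasing and $c(z)<z$, which is a semiorder. Markov's inequality gives (2a).

For (2b), take $\beta,\delta,c$ from Lemma~\ref{lem extended} and put $K=2/c$. The sum of $e^{-cL}$ over all $(a,L)$ with $L\ge K\log(a+2)$ is finite. By the Borel--Cantelli lemma, almost surely only finitely many of the events in Lemma~\ref{lem extended} occur for these windows. Since $e_n\to0$ almost surely, the condition on $e_n$ holds for all but finitely many windows. Hence only finitely many of these windows are $(\delta,\varepsilon)$-extended.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Part (1) is Lemma~\ref{lem time} together with Lemma~\ref{lem precursor}. For part (2), choose $\phi$ by Proposition~\ref{prop rybakov}. As $\mu(\Omega)=\psi\ne0$, the measure $\nu$ is nonzero, and we may scale it to have total variation one. Proposition~\ref{prop scalar} gives (2a) and (2b) for $|\nu|$, and Proposition~\ref{prop rybakov} transfers them to $\|\mu\|$.
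\end{proof}

\section{Conclusions}

Replacing probabilities by operators might have enlarged the Rideout--Sorkin family in two ways, through non-commutativity and through interference. Under the hypotheses of Theorem~\ref{thm main}, the first does not occur and the second does not lead beyond semiorders. The proof of part (1) is purely algebraic and holds in any associative algebra over the rationals. For a CSG model we have $h=1$, so the estimates behind part (2) are uniform in the couplings. They give another proof that classically grown posets are close to semiorders.

The theorem also bears on the directions proposed in \cite{YZ}. Dropping the positivity of the couplings, and allowing them to be commuting operators, already gives the general non-singular Bell causal model. A further selection principle within this family, such as the Hopf condition, cannot produce a manifold-like continuum limit as long as the measure extends.

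Several possibilities remain outside our results. Part (1) does not treat singular operators, covariance imposed only on the vectors $W(C)\psi$, or rules which order some pairs by time and others by precursor. Nor does it treat causality conditions other than the product relations of Section~\ref{sec set up}. Part (2), like the classical theorem, concerns windows in the order of birth. It does not forbid rare manifold-like subposets.

One could also give up the extension of the measure, as contemplated in \cite{DJS}. This does not help complex percolation with $0<|q|<1$, where a poset has amplitude $(1-q)^{\#\text{links}}q^{\#\text{unrelated pairs}}$. Each past is determined by an antichain, so there are at most $e^{O(\delta\log(1/\delta))n^2}$ naturally labelled posets on $[n]$ of width at most $\delta n$. Each has at most $\delta n^2$ links, while a $(\delta,\varepsilon)$-extended one has at least $\varepsilon^2n^2$ unrelated pairs. For small $\delta$, the moduli of the amplitudes of the extended posets therefore sum to at most $e^{-cn^2}$ for some $c>0$. Whether some other model of Rideout--Sorkin form with a non-extending measure can favour manifold-like posets remains open.

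\begin{thebibliography}{99}

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin, Space-time as a causal set, \emph{Phys. Rev. Lett.} 59 (1987), 521--524.

\bibitem{Surya} S.~Surya, The causal set approach to quantum gravity, \emph{Living Rev. Relativ.} 22 (2019), 5.

\bibitem{RS} D.~P.~Rideout and R.~D.~Sorkin, A classical sequential growth dynamics for causal sets, \emph{Phys. Rev. D} 61 (2000), 024002.

\bibitem{BG} G.~Brightwell and N.~Georgiou, Continuum limits for classical sequential growth models, \emph{Random Structures Algorithms} 36 (2010), 218--250.

\bibitem{Johnston} S.~Johnston, \emph{Quantum fields on causal sets}, PhD thesis, 2010, arXiv:1010.5514.

\bibitem{YZ} K.~Yeats and S.~Zalel, Hopf algebras from poset growth models, arXiv:2310.17547.

\bibitem{DJS} F.~Dowker, S.~Johnston and S.~Surya, On extending the quantum measure, \emph{J. Phys. A} 43 (2010), 505305.

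\bibitem{SZ} S.~Surya and S.~Zalel, A criterion for covariance in complex sequential growth models, \emph{Class. Quantum Grav.} 37 (2020), 195030.

\bibitem{SS} R.~Srivastava and S.~Surya, Implementing Bell causality in quantum sequential growth, arXiv:2603.25503.

\bibitem{Xu} Y.~Xu, Relational quantum causal processes: exact models, continuum limits, and the boundary of emergent gravity, arXiv:2607.26672.

\bibitem{DU} J.~Diestel and J.~J.~Uhl, Jr., \emph{Vector Measures}, Mathematical Surveys 15, American Mathematical Society, 1977.

\bibitem{Widder} D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
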